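\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\makeatletter
\def\subsubsection{\@startsection{subsubsection}{3}%
  \z@{.5\linespacing\@plus.7\linespacing}{-.5em}{\normalfont\bfseries}}
\def\subsection{\@startsection{subsection}{2}%
  \z@{.5\linespacing\@plus.7\linespacing}{.5\linespacing}{\normalfont\bfseries}}
\makeatother

\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\VinBun}{VinBun}
\DeclareMathOperator{\Vin}{Vin}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\barBun}{\overline{\Bun}}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
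\newcommand{\BA}{\mathbb A}
\newcommand{\BF}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\CF}{\mathcal F}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CV}{\mathcal V}
\newcommand{\CY}{\mathcal Y}
\newcommand{\cth}{\check\theta}
\newcommand{\cla}{\check\lambda}
\newcommand{\cbe}{\check\beta}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\id}{\mathrm{id}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Nearby cycles for the principal degeneration]{A short proof of the nearby cycles theorem for the principal degeneration of the space of $G$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schieder has described the monodromy filtration on the nearby cycles of the principal degeneration of $\Bun_G$ in terms of Picard-Lefschetz oscillators. We give a short proof of his theorem, including the Weil structure and the action of the Lefschetz-$\sltwo$.

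Multiplication on one side by the canonical section of the Vinberg semigroup contracts a smooth chart of the degeneration onto Drinfeld's compactification $\barBun_{B^-}$. This identifies the stalks of the nearby cycles with those of the direct image of the constant sheaf from $\Bun_{B^-}$. The formula for the associated graded then comes from the Verdier self-duality of the IC-sheaf of $\barBun_{B^-}$. The proof needs neither local models nor an induction on the defect.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and overview}

Let $G$ be a reductive group and $X$ a smooth projective curve. The Vinberg semigroup of $G$ gives rise to a family $\VinBun_G^{princ}\to\BA^1$, the \emph{principal degeneration}, whose general fiber is the stack $\Bun_G$ of $G$-bundles on $X$ and whose special fiber is singular. Its nearby cycles $\Psi$ are a geometric form of the Bernstein asymptotics (\cite{Sch2}), and are related to the long intertwining functor (\cite{Ch}).

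Schieder determined the associated graded of the monodromy filtration on $\Psi$, for $G=\mathrm{SL}_2$ in \cite{Sch1} and in general in \cite{Sch3}. The purpose of this article is to give a simpler proof of the general result.

\subsection{Main theorem about nearby cycles}

The answer involves Drinfeld's compactifications $\barBun_B$ and $\barBun_{B^-}$, and perverse sheaves $\CF_{\cth}$ on the spaces $X^{\cth}$ of coweight-valued divisors. These sheaves, the \emph{Picard-Lefschetz oscillators}, are built from the positive roots of the Langlands dual group and the standard representation of $\sltwo$. They are placed on the special fiber by certain finite maps $\bar f_{\cth}$.

\begin{theoremA}[Schieder]
There is an $\sltwo$-equivariant isomorphism of Weil perverse sheaves
$$\gr\Psi\ \cong\ \bigoplus_{\cth}\ \bar f_{\cth,*}\Bigl(\IC_{\barBun_{B^-}}\underset{\Bun_T}{\boxtimes}\bigl(\CF_{\cth}\boxtimes\IC_{\barBun_B}\bigr)\Bigr).$$
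\end{theoremA}

The precise formulation is Theorem \ref{main}.

\subsection{The idea of the proof}

We compare traces of Frobenius. Each point of the special fiber has a \emph{defect}, a divisor on $X$, and a gluing argument shows that the singularity at the point depends on nothing else. We may therefore compute at convenient points. At these points a contraction identifies the stalks of $\Psi$, up to shift and twist, with the stalks of $j_*\Ql$, where $j:\Bun_{B^-}\hookrightarrow\barBun_{B^-}$.

Let $u$ and $u^*$ be the generating series for the $*$- and $!$-restrictions of $\IC_{\barBun_{B^-}}$ to the strata. Since this sheaf is self-dual, the series for $j_*\Ql$ is $u/u^*$. The series of the oscillators is $\varphi=1/(uu^*)$, directly from their definition. On the level of functions, Theorem A is thus the identity
$$u/u^*\ =\ u\,\varphi\,u .$$
Purity turns it into an isomorphism of sheaves with $\sltwo$-action, and the K\"unneth formula takes care of the Weil structure.

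\subsection{Relation to earlier work}

\subsubsection{The original proof}
The proof in \cite{Sch3} transfers the problem to factorizable local models. It imports from \cite{Sch2} the unipotence of the nearby cycles and the description of their stalks by Zastava spaces, and from \cite{BG2} a formula for the cohomology of those spaces. It then inducts on the defect, treating separately the summands off the deepest stratum, those on it but off its main diagonal, and those on the diagonal.

None of these steps is used here. From Schieder's articles we take only the objects in the statement, including the finite maps $\bar f_{\cth}$. Like \cite{Sch3}, we use the known structure of $\IC_{\barBun_B}$ (Theorem \ref{IC}) and general theorems on weights and nearby cycles. In place of the local models we use Artin approximation.

\subsubsection{Borrowed ideas}
Computing in the Grothendieck group and reading off the $\sltwo$-action from the weights is how \cite{Sch3} treats the main diagonal; we apply this to the whole sheaf at once. The trace function of $\Psi$ was first computed in \cite{Sch2}, and our Proposition \ref{stalks} is a counterpart of the stalk theorem proved there by contracting the local models. The relation between $\IC_{\barBun_B}$ and the extension by zero from $\Bun_B$ is studied in \cite{BG2}.

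The contraction principle goes back to Springer \cite{Sp}. Its form for stacks and the contraction of $\Bun_{B^-}$ onto $\Bun_T$ are in Drinfeld-Gaitsgory \cite{DG}, and Chen \cite{Ch} has applied them to $\VinBun_G$. Comparing a global mapping stack with formal arcs, as in Lemma \ref{locality}, is a known device; see for example \cite{BNS}. An analog of Theorem A for Whittaker sheaves is due to Campbell \cite{Ca}.

\subsection{Structure of the article}

Section \ref{Recollections} recalls the geometric objects, and Section \ref{Statements} states the theorem. Section \ref{ProofsI} computes the stalks of the nearby cycles. Section \ref{ProofsII} deduces the theorem.

\subsection{Conventions and notation}

\subsubsection{The curve and the group}
The curve $X$ is geometrically connected of genus $g$ over $\BF_q$, and $\BF$ denotes a variable finite extension of $\BF_q$. The group $G$ is split and, as in \cite{Sch3}, has simply connected derived group. We fix opposite Borel subgroups $B=TN$ and $B^-=TN^-$. A coweight $\cth$ is \emph{positive} if it is a sum of simple coroots, and $|\cth|\geq 0$ is then the number of summands.

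\subsubsection{Sheaves}\label{sheaves}
Sheaves are Weil $\Ql$-sheaves, and ``geometrically'' means after forgetting Frobenius. We fix a half twist $\Ql(\frac12)$, and write $\IC(S,\CL)$ for the intermediate extension of $\CL[\dim S](\frac12\dim S)$. The trace of geometric Frobenius on the stalk of a complex $A$ at an $\BF$-point $y$ is denoted by $\tau(A)(y)$, and that on $\Ql[1](\frac12)$ by $\eps$. Infinite direct sums will be finite over each quasi-compact open substack. We use two standard facts.

\begin{itemize}
\item[(P1)] Complexes with the same trace functions over all $\BF$ have the same class in the Grothendieck group (\cite[Thm.~1.1.2]{La}). So their Verdier duals have the same trace functions, and if they are perverse they have the same composition factors.
\item[(P2)] A pure perverse sheaf is geometrically semisimple (\cite[Thm.~5.3.8]{BBD}).
\end{itemize}

We apply these facts to stacks which are schematic over a power of $\Bun_G$. By adding level structure, a quasi-compact open part of such a stack is the quotient of a scheme by a connected group. Rational points lift to this chart by Lang's theorem, and pullback of perverse sheaves to it is fully faithful and preserves simple objects (\cite[4.2.5, 4.2.6]{BBD}). So the statements for schemes carry over.

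\section{Recollections -- The principal degeneration}\label{Recollections}

\subsection{The Vinberg semigroup}\label{Vinberg}

Let $v:\CV\to\BA^1$ be the restriction of the Vinberg semigroup $\Vin_G\to\BA^r$ to the diagonal line. It has the following standard properties (\cite{Vi}, \cite{Ri}, \cite{Wa}).

\begin{itemize}
\item[(V1)] $\CV$ is an affine monoid, and $v$ is a flat homomorphism with $v^{-1}(1)=G$. It has a canonical multiplicative section $\sigma$. For $a\neq0$, conjugation by $\sigma(a)$ fixes $T$ and scales the root subgroup of a root $\alpha$ by $a^{-\mathrm{ht}(\alpha)}$.
\item[(V2)] The non-degenerate locus $\CV^\circ=G\,\sigma(\BA^1)\,G$ is open in $\CV$ and smooth over $\BA^1$. The stabilizer in $G\times G$ of the idempotent $e=\sigma(0)$ is $B\times_TB^-$.
\item[(V3)] The closures $\overline{Ge}$ and $\overline{eG}$ are the affine closures of $G/N$ and $N^-\bs G$. The closure $\overline T$ of $Te$ is the toric variety to which exactly the positive coweights extend.
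\end{itemize}

Left multiplication by $e$ retracts $\CV$ onto $\overline{eG}$, because $\sigma(\Gm)G$ is schematically dense in $\CV$ and $e\sigma(a)=e$. For $G=\mathrm{SL}_2$ the monoid $\CV$ consists of all $2\times2$ matrices, $v=\det$, and $\sigma(a)=\mathrm{diag}(1,a)$.

\subsection{Drinfeld's compactification}

\subsubsection{Divisors and Kostant partitions}
By a \emph{divisor} we mean a divisor on $X$ whose coefficients are positive coweights. Those of degree $\cth$ form a product $X^{\cth}$ of symmetric powers of $X$. A \emph{Kostant partition} $\CK$ of $\cth$ is an expression $\cth=\sum n_{\cbe}\cbe$ as a sum of positive coroots; it has $|\CK|=\sum n_{\cbe}$ parts. Put $X^\CK=\prod_{\cbe}X^{(n_{\cbe})}$, let $i_\CK:X^\CK\to X^{\cth}$ be the finite map $(D_{\cbe})\mapsto\sum\cbe D_{\cbe}$, and define
$$U_{\cth}\ =\ \bigoplus_{\CK}\ i_{\CK,*}\,\Ql[2|\CK|](|\CK|).$$

\subsubsection{The compactification}
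We write $\Maps_{gen}(X,\mathcal Q\supset\mathcal Q^\circ)$ for the stack of maps $X\to\mathcal Q$ which land generically in the open substack $\mathcal Q^\circ$. Then
$$\barBun_{B^-}\ =\ \Maps_{gen}\bigl(X,\ T\bs\overline{eG}/G\ \supset\ T\bs eG/G\bigr),$$
and $\barBun_B$ is defined in the same way from $G\bs\overline{Ge}/T$; see \cite{BG1}. We denote the dense open embedding of $\Bun_{B^-}$ by $j$.

A field-valued point of $\barBun_{B^-}$ amounts to a $B^-$-bundle, its \emph{saturation}, and a divisor $D$, its \emph{defect}. Its $T$-bundle is that of the saturation twisted by $D$. Adding a divisor to the defect defines finite maps
$$\add:\ X^{\cth}\times\barBun_{B^-}\longrightarrow\barBun_{B^-},$$
whose restrictions to $X^{\cth}\times\Bun_{B^-}$ form a stratification. The same holds for $\barBun_B$, with the twist by $-D$. The stacks $\Bun_B$ and $\Bun_{B^-}$ are smooth over $\Bun_T$ with connected fibers, and their components of degree $\cla$ have dimensions
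\begin{equation}\label{dim}
(g-1)\dim B-\langle2\rho,\cla\rangle\qquad\text{and}\qquad(g-1)\dim B+\langle2\rho,\cla\rangle .
\end{equation}

\subsubsection{Its IC-sheaf}
The symbol $\boxtimes_{\Bun_T}$ denotes the $*$-restriction of an external product to the fiber product, shifted and twisted by $[-\dim\Bun_T](-\frac12\dim\Bun_T)$. We use the following for both $B$ and $B^-$.

\begin{theorem}\label{IC}
{\rm(a) (\cite[Thm.~1.12]{BFGM})} On $X^{\cth}\times\Bun_B$, over each locus in $X^{\cth}$ where the multiplicities of the divisor are constant, the $*$-restriction of $\IC_{\barBun_B}$ agrees with $U_{\cth}\boxtimes\IC_{\Bun_B}$.

{\rm(b) (\cite[Sec.~5.1, Thm.~5.1.5]{BG1})} The sheaf $\IC_{\barBun_B}$ is universally locally acyclic over $\Bun_T$. In particular the functor $\IC_{\barBun_B}\boxtimes_{\Bun_T}(-)$ commutes with Verdier duality.
\end{theorem}

\subsection{The degeneration}

\subsubsection{Definition}
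The principal degeneration is the stack
$$\CY\ =\ \VinBun_G^{princ}\ =\ \Maps_{gen}\bigl(X,\ G\bs\CV/G\ \supset\ G\bs\CV^\circ/G\bigr).$$
A point consists of a left and a right $G$-bundle and a generically non-degenerate section of the associated $\CV$-bundle. The map $v$ induces a map $v:\CY\to\BA^1$, which over $\Gm$ is the projection of $\Bun_G\times\Gm$. We denote the special fiber by $\CY_0$, and put $d=\dim\Bun_G$.

\subsubsection{The defect}\label{defect}
Let $y$ be a field-valued point of $\CY_0$. By (V2) its two bundles acquire generic reductions to $B$ and $B^-$, and these extend uniquely over $X$. With respect to them the section lies generically in $BeB^-=Te$, and hence everywhere in $\overline T$. Thus $y$ amounts to a $B^-$-bundle, a divisor $D$ and a $B$-bundle, together with an isomorphism of the first $T$-bundle with the second one twisted by $-D$.

We call $D$ the \emph{defect} of $y$. If $D$ has degree $\cth$, the degrees of the two bundles satisfy $\cla_1+\cth=\cla_2$, so that \eqref{dim} gives
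\begin{equation}\label{dim2}
\dim\Bun_{B^-,\cla_1}+\dim\Bun_{B,\cla_2}-\dim\Bun_T\ =\ d-2|\cth| .
\end{equation}

\subsubsection{The compactified strata maps}\label{fibers}
For $\cla_1+\cth=\cla_2$, the multiplication $\overline{Ge}\times\overline T\times\overline{eG}\to\CV$ induces the finite maps of \cite{Sch2},
$$\bar f_{\cla_1,\cth,\cla_2}:\ \barBun_{B^-,\cla_1}\underset{\Bun_T}{\times}\bigl(X^{\cth}\times\barBun_{B,\cla_2}\bigr)\longrightarrow\CY_0 .$$
On points they retain the two saturations and add up the three divisors. Taken together, their fibers over a point of defect $D$ therefore form the set of decompositions $D=D_1+D'+D_2$ into three divisors.

\section{Statements -- The nearby cycles theorem}\label{Statements}

\subsection{Recollections about nearby cycles}

Let $v:Y\to\BA^1$ be smooth over $\Gm$, and let $\psi_Y$ denote the unipotent nearby cycles of the constant sheaf, with no shift or twist. This is a shifted perverse sheaf with a nilpotent operator $\mathsf N:\psi_Y\to\psi_Y(-1)$, and its formation commutes with smooth pullback. On the associated graded of the monodromy filtration, $\mathsf N$ is the lowering operator of a unique action of $\sltwo$, the \emph{Lefschetz}-$\sltwo$, for which $\gr_i$ has Cartan weight $i$ (\cite[Sec.~1.6]{De}). We put
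$$\psi=\psi_\CY,\qquad\Psi=\psi[d](\tfrac d2).$$
The perverse sheaf $\Psi$ is the one denoted $\Psi(\IC_{\VinBun^{princ}_{G,G}})$ in \cite{Sch3}. We need three general facts.

\begin{itemize}
\item[(N1)] (\cite{Be}) Let $L_1\subset L_2\subset\cdots$ be the local systems on $\Gm$ given by unipotent Jordan blocks, with $L_n/L_{n-1}=\Ql(1-n)$, and let $\iota:Y|_{\Gm}\hookrightarrow Y$. Then $H^i(\psi_Y)_y=\varinjlim H^i(\iota_*v^*L_n)_y$. Moreover $\varinjlim H^*(\Gm,L_n)=\Ql$, in degree $0$.
\item[(N2)] (Gabber; \cite[Sec.~5.1]{BB}) The perverse sheaf $\gr_i\Psi$ is pure of weight $i$.
\item[(N3)] (Gabber; \cite[Thm.~4.7]{Il}) The full nearby cycles of a fiber product $Y=Y_1\times_{\BA^1}\cdots\times_{\BA^1}Y_m$ are the external product of those of the factors, with inertia acting diagonally. So $\boxtimes_i\,\psi_{Y_i}$ is a direct summand of $\psi_Y$, and by \cite[1.6.9]{De} the product $\boxtimes_i\gr\psi_{Y_i}$ is a direct summand of $\gr\psi_Y$.
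\end{itemize}

\subsection{Picard-Lefschetz oscillators}

Let $V=\Ql(\frac12)\oplus\Ql(-\frac12)$ be the standard representation of $\sltwo$, with Cartan weights equal to Frobenius weights. Push forward the constant sheaf $V^{\otimes n}[n](\frac n2)$ along $X^n\to X^{(n)}$, and let $\CP_n$ be the sign-isotypic part for the symmetric group, which acts by permuting both the points and the tensor factors. It is self-dual, and is the intermediate extension of its restriction to the locus of distinct points. Following \cite{Sch3}, put
$$\CP_\CK=\underset{\cbe}{\boxtimes}\,\CP_{n_{\cbe}},\qquad\CF_{\cth}=\bigoplus_\CK\,i_{\CK,*}\CP_\CK ,$$
where $\CK$ runs over the Kostant partitions of $\cth$. These sheaves inherit an $\sltwo$-action from $V$.

\subsection{The main theorem}

\begin{theorem}[{\cite{Sch3}}]\label{main}
As a Weil perverse sheaf with an action of the Lefschetz-$\sltwo$, the associated graded $\gr\Psi$ is isomorphic to
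$$\CR\ :=\bigoplus_{\cla_1+\cth=\cla_2}\bar f_{\cla_1,\cth,\cla_2,*}\Bigl(\IC_{\barBun_{B^-,\cla_1}}\underset{\Bun_T}{\boxtimes}\bigl(\CF_{\cth}\boxtimes\IC_{\barBun_{B,\cla_2}}\bigr)\Bigr).$$
\end{theorem}

\section{Proofs I --- Stalks of nearby cycles}\label{ProofsI}

\subsection{The singularity depends only on the defect}

The trace computation uses only the case $m=1$ of the following lemma. The general case will be used for the Weil structure.

\begin{lemma}\label{locality}
Let $y,y_1,\dots,y_m\in\CY_0(\BF)$, with $m\geq1$. Suppose the defects of the $y_i$ have disjoint supports and add up to the defect of $y$. Then there are an $\BF$-scheme $W$, a point $w\in W(\BF)$, and smooth maps over $\BA^1$
$$\CY\longleftarrow W\longrightarrow\CY\times_{\BA^1}\cdots\times_{\BA^1}\CY$$
sending $w$ to $y$ and to $(y_1,\dots,y_m)$.
\end{lemma}

\begin{proof}
We consider deformations over local Artin $\BF[[t]]$-algebras $A$ with residue field $\BF$, where $t$ is the coordinate on $\BA^1$. Let $\Def(y)$ be the category of deformations of $y$. For a closed point $x$ of $X_\BF$, let $\Def_x(y)$ be that of its restriction to the disc at $x$; its objects are maps $\Spec(\widehat{\mathcal O}_x\otimes_\BF A)\to G\bs\CV/G$ over $\BA^1$. Trivializing the $B$- and $B^-$-bundles on the disc identifies this restriction with $\cth_x(\varpi)e$, where $\varpi$ is a uniformizer and $\cth_x$ is the coefficient of the defect at $x$. So $\Def_x(y)$ depends only on $x$ and $\cth_x$.

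Let $\Sigma$ be the support of the defect. We claim that the restriction
$$\Def(y)\longrightarrow\mathcal D:=\prod_{x\in\Sigma}\Def_x(y)$$
is formally smooth. By (V2) the orbit map $G\times G\times\BA^1\to\CV^\circ$ of $\sigma$ is smooth and surjective, as one checks fiberwise. Hence $G\bs\CV^\circ/G$ is the classifying stack of a smooth affine group scheme $\mathsf H$ over $\BA^1$, and away from $\Sigma$ a deformation of $y$ is an $\mathsf H$-torsor. On affine schemes, such torsors and their isomorphisms lift along nilpotent thickenings.

Now suppose given a surjection $A'\to A$, a deformation over $A$, and lifts to $A'$ on the discs at $\Sigma$. Choose a closed point $x_0\notin\Sigma$. Lift the torsor on the disc at $x_0$ and on the affine curve $X_\BF\smallsetminus(\Sigma\cup\{x_0\})$, and then lift the gluing isomorphisms on the punctured discs. Gluing the bundles and the section (\cite{BL}) gives the required lift on $X$. This proves the claim.

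The claim also applies to each $y_i$. Hence both $\Def(y)$ and $\prod_i\Def(y_i)$ are formally smooth over $\mathcal D$. Choose smooth charts of $\CY$ and of its $m$-fold fiber power, with $\BF$-points over $y$ and over $(y_i)$. Their completed local rings are then both versal for $\mathcal D$. Any two versal rings are power series rings over the same minimal one (\cite[Tag 06T5]{St}). After multiplying the charts by affine spaces, the two completed local rings are therefore isomorphic over $\BF[[t]]$. By Artin approximation (\cite[Cor.~2.6]{Ar}), pointed schemes of finite type over $\BA^1_\BF$ with this property have a common \'etale neighborhood with the same residue field. This is $(W,w)$.
\end{proof}

\subsection{Contraction onto Drinfeld's compactification}

\subsubsection{The contraction}
Let $\CV'\subset\CV^\circ$ be the open set of elements $\xi$ with $e\xi\in eG$, and put
$$M\ =\ \Maps_{gen}\bigl(X,\ B^-\bs\CV/G\ \supset\ B^-\bs\CV'/G\bigr).$$
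This is an open substack of $\Bun_{B^-}\times_{\Bun_G}\CY$, formed using the left $G$-bundle.

By (V1), conjugation by $\sigma(a)$ extends to a family of endomorphisms $c_a$ of $B^-$ for $a\in\BA^1$, where $c_0$ is the projection to $T$. By continuity $\sigma(a)b=c_a(b)\sigma(a)$ for all $a$. So $c_a$ and left multiplication by $\sigma(a)$ together define an action of the multiplicative monoid,
$$\act:\ \BA^1\times M\longrightarrow M .$$
In the same way, $c_0$ and left multiplication by $e$ define a map of finite type $\pi:M\to\barBun_{B^-}$. The inclusions $T\subset B^-$ and $\overline{eG}\subset\CV$ define a section $s$ of $\pi$. From $e\sigma(a)=\sigma(a)e=e$ we obtain
\begin{equation}\label{identities}
\act_0=s\pi,\qquad\pi\circ\act=\pi\circ\pr,\qquad\act\circ(\id\times s)=s\circ\pr ,
\end{equation}
where $\pr$ denotes the projection along $\BA^1$.

The fiber of $M$ over $1\in\BA^1$ is $\Maps(X,B^-\bs G/G)=\Bun_{B^-}$, and on this fiber $\pi$ is the open embedding $j$. Since $v$ is homogeneous of degree one, the action gives an identification
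\begin{equation}\label{generic}
M|_{\Gm}=\Bun_{B^-}\times\Gm,\qquad\text{under which}\quad(\pi,v)=j\times\id .
\end{equation}

\subsubsection{The example $G=\mathrm{SL}_2$}
Here $M$ classifies maps $E_1\to E_2$ of $\mathrm{SL}_2$-bundles together with a quotient line bundle $E_2\to L$, such that the composite $E_1\to L$ is non-zero. The map $\pi$ retains only this composite. If $E_1\to E_2$ is invertible, the composite is surjective and so lies in $\Bun_{B^-}$.

\subsubsection{The contraction principle}
As $\pi$ need not be representable, we include the proof of the following known principle.

\begin{lemma}\label{contraction}
For a $\Gm$-equivariant complex $K$ on $M$, the restriction map $\pi_*K\to s^*K$ is an isomorphism.
\end{lemma}

\begin{proof}
Fix $i$. For a map $f:W\to M$ let $h(f)$ be the $i$-th cohomology sheaf of $(\pi f)_*f^*K$; this is contravariant in the stack $W$ over $M$. We must show that $h(\id)\to h(s)$ is an isomorphism.

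On $\Gm\times M$ we have $\act^*K\cong\Ql\boxtimes K$, and the extension by zero of $\Ql$ from $\Gm$ to $\BA^1$ has no cohomology. Hence $\pr_*\act^*K\to\act_0^*K$ is an isomorphism. By \eqref{identities}, restriction to $0\times M$ is therefore an isomorphism $h(\act)\cong h(s\pi)$.

The pullback $h(\id)\to h(\act)$ is injective, being split by restriction to $1\times M$. Its composite with $h(\act)\cong h(s\pi)$ factors through $h(s)$. This proves injectivity.

The restriction $h(\act)\cong h(s\pi)\to h(s)$ to $0\times\barBun_{B^-}$ is surjective, being split by pullback along $\pi$. It equals the restriction to $1\times\barBun_{B^-}$, since the action on $\barBun_{B^-}$ is trivial and $\BA^1$ is acyclic. The latter restriction factors through $h(\id)$. This proves surjectivity.
\end{proof}

\subsection{The stalks}

\begin{proposition}\label{stalks}
For each $y\in\CY_0(\BF)$ there is a point $z\in\barBun_{B^-}(\BF)$ with the same defect such that $H^*(\psi)_y\cong H^*(j_*\Ql)_z$, compatibly with Frobenius.
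\end{proposition}

\begin{proof}
Let $\iota:M|_{\Gm}\hookrightarrow M$. The complex $\iota_*v^*L_n$ is an iterated extension of twists of the equivariant complex $\iota_*\Ql$. So Lemma \ref{contraction} and \eqref{generic} give
$$s^*\iota_*v^*L_n\ \cong\ \pi_*\iota_*v^*L_n\ \cong\ j_*\Ql\otimes R\Gamma(\Gm,L_n).$$
Passing to the limit with (N1), we find $H^*(\psi_M)_{s(z)}\cong H^*(j_*\Ql)_z$ for every $z$.

Let $D$ be the defect of $y$. Choose a $T$-bundle $E$ over $X_\BF$ with $\deg\alpha(E)>2g-2$ for all positive roots $\alpha$. Let $z$ be the point with defect $D$ whose saturation is induced from $E(-D)$. The $B^-$-bundle of $s(z)$ is then induced from $E$, and $H^1(X,(\mathfrak g/\mathfrak b^-)_E)=0$. Thus $\Bun_{B^-}\to\Bun_G$ is smooth at this bundle, and $M\to\CY$ is smooth at $s(z)$. The image $y'$ of $s(z)$ therefore satisfies $H^*(\psi)_{y'}\cong H^*(j_*\Ql)_z$. Since $y'$ has defect $D$, Lemma \ref{locality} shows that $\psi_y\cong\psi_{y'}$.
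\end{proof}

\section{Proofs II --- The nearby cycles theorem}\label{ProofsII}

\subsection{The theorem on the level of functions}

\subsubsection{Three Euler products}
Fix $\BF$. We write a function $a$ on the divisors of $X_\BF$ as a formal series $\sum a(D)[D]$, with $[D][D']=[D+D']$. Let $u$, $u^*$ and $\varphi$ be the trace functions of the complexes $U_{\cth}$, of their Verdier duals $\bigoplus_\CK i_{\CK,*}\Ql$, and of the $\CF_{\cth}$. Then
$$u=\prod_{x,\cbe}\frac1{1-q_x^{-1}[\cbe x]},\qquad u^*=\prod_{x,\cbe}\frac1{1-[\cbe x]},$$
$$\varphi=\prod_{x,\cbe}\bigl(1-[\cbe x]\bigr)\bigl(1-q_x^{-1}[\cbe x]\bigr).$$
Here $\cbe$ runs over the positive coroots, $x$ runs over the closed points of $X_\BF$, and $q_x$ is the size of the residue field.

The first two formulas count the points of the spaces $X^\CK$. For the third, consider a closed point $x$ of degree $k$ occurring with multiplicity $m$ in a point of $X^{(n)}$. It contributes $k$ tensor factors $\Lambda^m(V(\frac12))$ to the stalk of $\CP_n$. Frobenius permutes them cyclically with the sign $(-1)^{m(k-1)}$, and the shift contributes $(-1)^{mk}$. The local factor is thus $(-1)^m$ times the trace of $\mathrm{Fr}_x$ on $\Lambda^m(\Ql\oplus\Ql(1))$, as asserted. In particular
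\begin{equation}\label{koszul}
u\,\varphi\,u^*=1 .
\end{equation}

\begin{proposition}\label{traces}
Let $y\in\CY_0(\BF)$ have defect $D$ of degree $\cth$. Then
$$\tau(\Psi)(y)\ =\ \eps^{\,d-2|\cth|}\,(u\varphi u)(D)\ =\ \tau(\CR)(y).$$
\end{proposition}

\begin{proof}
By Subsection \ref{fibers}, Theorem \ref{IC}(a) and \eqref{dim2},
$$\tau(\CR)(y)\ =\ \eps^{\,d-2|\cth|}\sum_{D_1+D'+D_2=D}u(D_1)\,\varphi(D')\,u(D_2).$$
This is the second equality.

For the first, let our series act on functions on $\barBun_{B^-}(\BF)$ by pushforward along the maps $\add$. Let $\delta$ and $\delta^*$ be the trace functions of $j_!\IC_{\Bun_{B^-}}$ and $j_*\IC_{\Bun_{B^-}}$. By Theorem \ref{IC}(a) the complexes
$$\IC_{\barBun_{B^-}}\qquad\text{and}\qquad\bigoplus_{\check\mu}\add_*\bigl(U_{\check\mu}\boxtimes j_!\IC_{\Bun_{B^-}}\bigr)$$
both have trace function $u\delta$. The first is self-dual. The dual of the second has trace function $u^*\delta^*$, because the maps $\add$ are finite. So (P1) gives $u\delta=u^*\delta^*$, and multiplying by $u\varphi$ and using \eqref{koszul} we get
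$$\delta^*=u\varphi u\,\delta .$$
Evaluate this at a point $z$ of defect $D$ on a component of dimension $n$. By \eqref{dim} its saturation lies on a component of dimension $n-2|\cth|$, so
$$\eps^{\,n}\,\tau(j_*\Ql)(z)\ =\ \eps^{\,n-2|\cth|}\,(u\varphi u)(D).$$
The first equality now follows from Proposition \ref{stalks} and $\tau(\Psi)=\eps^d\tau(\psi)$.
\end{proof}

\subsection{From functions to sheaves}

\subsubsection{The supports}
Let $\cla_1+\cth=\cla_2$, and let $\CK$ be a Kostant partition of $\cth$ with parts $\cbe_1,\dots,\cbe_m$. Let $S\subset\CY_0$ be the locus of points with degrees $\cla_1,\cla_2$ and with defect $\sum\cbe_ix_i$ for distinct points $x_i$. These loci are pairwise disjoint.

Consider the finite map to $\CY_0$ from
$$\widetilde S\ =\ \barBun_{B^-,\cla_1}\underset{\Bun_T}{\times}\bigl(X^\CK\times\barBun_{B,\cla_2}\bigr).$$
Each geometric point of $S$ has exactly one preimage. Indeed, in Subsection \ref{fibers} we must have $D_1=D_2=0$ for degree reasons, and each of the $m$ points $x_i$ must carry exactly one of the $m$ parts. Up to a universal homeomorphism, which we suppress, $S$ is therefore the open substack of $\widetilde S$ on which both defects vanish and the $m$ points are distinct. It is smooth and geometrically connected, and by \eqref{dim2}
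\begin{equation}\label{codim}
d-\dim S\ =\ \sum_{i=1}^m\bigl(2|\cbe_i|-1\bigr).
\end{equation}
Let $\CL_S$ be the local system on $S$ given by $V^{\otimes m}$, on which the product $\Gamma$ of the symmetric groups $S_{n_{\cbe}}$ acts by permutations twisted by the sign.

\begin{lemma}\label{R}
We have $\CR\cong\bigoplus_S\IC(S,\CL_S)$. In particular $\CR$ is semisimple, and its part $\CR_i$ of Cartan weight $i$ is pure of weight $i$.
\end{lemma}

\begin{proof}
The complex $\IC\boxtimes_{\Bun_T}(\CP_\CK\boxtimes\IC)$ on $\widetilde S$ is self-dual by Theorem \ref{IC}(b). For $\check\mu\neq0$ the complex $U_{\check\mu}$ lies in negative perverse degrees. By Theorem \ref{IC}(a) and the smoothness of $\Bun_{B^-}$ and $\Bun_B$ over $\Bun_T$, so does the restriction of our complex to any stratum where one of the defects is non-zero. Where both defects vanish, it is the normalized smooth pullback of $\CP_\CK$. Hence it is the intermediate extension from $S$ attached to $\CL_S$. Finite pushforward preserves intermediate extensions. Finally, the part of $\CL_S$ of Cartan weight $i$ comes from a representation of the finite group $\Gamma$, twisted by $(-\frac i2)$.
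\end{proof}

\subsubsection{Reduction to semisimplicity}\label{reduction}
By Proposition \ref{traces} and (P1), the perverse sheaves $\gr\Psi$ and $\CR$ have the same composition factors. Sorting these by weight, using (N2) and Lemma \ref{R}, we see that the same holds for $\gr_i\Psi$ and $\CR_i$ for each $i$.

A perverse sheaf $A=\bigoplus A_i$ with an action of the Lefschetz-$\sltwo$ is recovered from its lowest weight parts:
$$A\ \cong\ \bigoplus_{i\geq0}A^{(i)}(-\tfrac i2)\otimes\Sym^iV,\qquad A^{(i)}=\ker\bigl(\mathsf N:A_{-i}\twoheadrightarrow A_{-i-2}(-1)\bigr).$$
Since these maps $\mathsf N$ are surjective, $(\gr\Psi)^{(i)}$ and $\CR^{(i)}$ have the same composition factors. Thus Theorem \ref{main} holds as soon as $\gr\Psi$ is semisimple. Geometrically it is semisimple by (N2) and (P2), so the theorem is proved after forgetting the Weil structure.

\subsection{The Weil structure}

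The next lemma completes the proof of Theorem \ref{main}.

\begin{lemma}
The Weil perverse sheaf $\gr\Psi$ is semisimple.
\end{lemma}

\begin{proof}
The decomposition of a geometrically semisimple perverse sheaf by supports is canonical, and hence stable under Frobenius. So Subsection \ref{reduction} gives
$$\gr\Psi=\bigoplus_S\IC(S,\CM_S),$$
where $\CM_S$ is geometrically isomorphic to $\CL_S$ and has the same composition factors. The geometric isotypic decomposition of $\CM_S$ has the form $\bigoplus_\kappa\CL_\kappa\otimes E_\kappa$, where $\CL_\kappa$ comes from an irreducible representation $\kappa$ of $\Gamma$ and $E_\kappa$ is a vector space with an action of Frobenius. We must show that this action is semisimple. As $\Gamma$ is finite, it suffices to find one point $y\in S(\BF)$, for some $\BF$, at which Frobenius acts semisimply on the stalk of $\CM_S$.

If $m\leq1$ the eigenvalues on any stalk are distinct, since they have distinct weights. For $m\geq2$ choose $y$ general in $S$. By the support condition for intermediate extensions, no summand other than $\IC(S,\CM_S)$ has cohomology at $y$ in degree $-\dim S$. So with $c=d-\dim S$ we have
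$$H^c(\gr\psi)_y=\CM_{S,y}(-\tfrac c2).$$
Enlarge $\BF$ so that the points of the defect $\sum\cbe_ix_i$ of $y$ are rational, and choose $y_i\in\CY_0(\BF)$ with defect $\cbe_ix_i$. Then $y_i$ lies in a locus $S_i$ whose partition has one part. With $c_i=d-\dim S_i$, the space $H^{c_i}(\gr\psi)_{y_i}$ contains $\CM_{S_i,y_i}(-\frac{c_i}2)$, and $c=\sum c_i$ by \eqref{codim}. Lemma \ref{locality} and (N3) therefore give a Frobenius-equivariant injection
$$\CM_{S_1,y_1}\otimes\cdots\otimes\CM_{S_m,y_m}\ \hookrightarrow\ \CM_{S,y}.$$
Both sides have dimension $2^m$, and Frobenius is semisimple on each factor on the left. Hence it is semisimple on $\CM_{S,y}$.
\end{proof}

\end{document}
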